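# The Conway potential function from arbitrary Seifert surfaces, and its range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimasoni's determinant formula for the Conway potential function requires Seifert surfaces in $S^3$ that meet only in clasps. We extend it to arbitrary Seifert surfaces in general position, in any rational homology sphere. We then characterize the functions that occur for two-component links. As a consequence, the Torres conditions are insufficient for linking number $\pm2$.

**Mathematics Subject Classification (2020).** 57K10, 57K14.

**Keywords.** Conway potential function, colored link, C-complex, Torres conditions.

## 1. Introduction

Let $M$ be an oriented rational homology 3-sphere. By a *colored link* we mean an oriented link $L\subset M$ with $\mu$ components, partitioned into non-empty null-homologous sublinks $L_1,\dots,L_n$. Its *potential function* $\nabla_L(t_1,\dots,t_n)$ is a normalization of the multivariable Alexander polynomial. Conway [Con] announced it in 1970 for links in $S^3$. Hartley [Ha] constructed it in 1983 by Fox calculus, and Turaev [Tu] in 1986 by sign-refined torsion.

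For one color, Kauffman [Ka] expressed $\nabla_L$ through a Seifert matrix. In 2004, Cimasoni [Ci] did so for any number of colors. He used Cooper's *C-complexes* [Coo], which are unions of Seifert surfaces that meet only in clasps. A gap in the proof was repaired by Davis, Martin and Otto [DMO]. C-complexes have since been used for signatures [CF], for algorithms [FKQ] and for algebraic concordance [CCS, Si]. Cimasoni and Turaev [CT] took a similar determinant as the definition of a Conway function in quasi-cylinders.

Surfaces in general position, however, also meet in ribbons, circles and triple points. Mellor and Melvin [MM] read the triple linking number from such surfaces. As far as I know, there has been no corresponding formula for $\nabla_L$.

One may also ask which functions the formula produces. For two components with linking number $\ell$, Torres [To] gave necessary conditions in 1953. The polynomial $\Delta(x,y)$ is symmetric, and
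$$\Delta(x,1)\doteq\frac{x^\ell-1}{x-1}\,\Delta_1(x),\qquad \Delta(1,y)\doteq\frac{y^\ell-1}{y-1}\,\Delta_2(y),$$
where $\Delta_1,\Delta_2$ are knot polynomials. These conditions suffice for $|\ell|\le1$, by work of Levine [L1] and Bailey [Ba]. Bailey also described the link modules by presentation matrices, and Levine [L3] studied them further for $\ell=0$. Hillman [H1] showed in 1981 that the conditions do not suffice for $\ell=6$. Platt [Pl] extended this in 1986 to all $|\ell|\geq 3$. To my knowledge, the case $\ell=\pm2$ has remained open.

In this paper we sharpen Cimasoni's theorem in both directions. Theorem 1 gives the formula with no restriction on the intersections of the surfaces, and for every $M$. Theorem 2 characterizes the potential functions of two-component links without reference to matrices. From it we deduce that
$$1+x-x^2-xy+x^2y+x^3y$$
is not the Alexander polynomial of a link, although it satisfies the Torres conditions with $\ell=2$.

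Theorem 2 is not an algorithm: we make it into a finite test only in the situation of Proposition 1. For three or more components, we describe the range only by matrices (Corollary 1).

## 2. The potential function of a Seifert system

Let $\mathbb K=\mathbb Q(t_1,\dots,t_n)$, with the involution $\bar t_i=t_i^{-1}$. Put $z_i=t_i-t_i^{-1}$, and write $*$ for the conjugate transpose.

Let $X$ be the exterior of $L$. Let $\tau\in\mathbb K$ be its sign-refined torsion for the homomorphism $\gamma\mapsto\prod_i t_i^{2\ell k(\gamma,L_i)}$. The homology orientation is given by a point, the meridians, and all boundary tori but the last. Orders of first homology appear in the numerator, and $\tau=0$ if $X$ is not acyclic. The element $\tau$ is defined up to a monomial.

Following [Tu, §4.3], $\nabla_L$ is the monomial multiple of $-\tau$ with $\overline{\nabla_L}=(-1)^\mu\nabla_L$. For $M=S^3$ this is Conway's function. For general $M$, the existence of such a multiple also follows from Lemma 2.

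**Definition.** *A Seifert system for $L$ is a connected union $F=F_1\cup\dots\cup F_n$ of compact oriented embedded surfaces in general position, with $\partial F_i=L_i$.*

A component of $F_i\cap F_j$ is a *clasp* (an arc from $L_i$ to $L_j$), a *ribbon* (an arc with both ends of one color), or a circle. The system is a *C-complex* if it has only clasps and no triple points. In that case, $\operatorname{sgn}(F)$ denotes the product of the signs with which the clasps contribute to linking numbers. Every colored link has a C-complex, since the proof of [Ci, Lemma 1] works in $M$.

On a C-complex, every class in $H_1(F)$ is represented by a *loop*, that is, a cycle which meets a clasp only by running along it [Ci, §2]. For $\epsilon\in\{\pm1\}^n$, a loop $x$ has a push-off $x^\epsilon\subset M\setminus F$ on the $\epsilon_i$-side of each $F_i$. Set
$$w(\epsilon)=\prod_i\frac{\epsilon_i\,t_i^{\epsilon_i}}{z_i},\qquad \mathcal A(x,y)=\sum_\epsilon w(\epsilon)\,\ell k(x^\epsilon,y).$$
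The weights $w(\epsilon)$ add up to $1$, and $\overline{w(\epsilon)}=w(-\epsilon)$. So in a basis of $H_1(F)$, $\mathcal A$ is a Hermitian matrix over $\mathbb K$.

Now let $F$ be any Seifert system. Choose points $p_1,\dots,p_k$ of $F\setminus L$, and a sheet through each of them. Remove from that sheet a small open disc $D_a$ centered at $p_a$. We call the result $F'$ a *piercing* of $F$ if it is a C-complex. Its boundary consists of $L$ and the circles $O_a=\partial D_a$.

Piercings always exist. First make one hole at each triple point. Then pierce each remaining ribbon once, in the sheet containing it in its interior. Finally, pierce each remaining circle once in each of its two sheets.

Choose disjoint small balls $B_a$ centered at $p_a$, disjoint from $L$, with $\overline{D_a}\subset\operatorname{int}B_a$. Let $I$ be the set of colors through $p_a$. The $|I|\le3$ sheets cut $\partial B_a$ into regions $R_\eta$, where $\eta\in\{\pm1\}^I$ records on which side of each sheet the region lies. Orient the regions as parts of $\partial B_a$, and put
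$$u_a=\sum_\eta t^{-\eta}\,[\partial R_\eta]\in H_1(F';\mathbb K),\qquad t^{-\eta}=\prod_{i\in I}t_i^{-\eta_i}.$$
Let $U$ be the matrix with columns $u_1,\dots,u_k$, in a basis of $H_1(F';\mathbb Z)$.

Suppose that $U$ has rank $k$ and that $\mathcal AU=0$, where $\mathcal A$ is the matrix of $F'$. Complete $U$ to an invertible matrix $(V\ U)$ with determinant $d$, and define
$$\det\nolimits_U(-\mathcal A)=\frac{\det(-V^*\mathcal AV)}{d\,\bar d}.$$
This does not depend on $V$ or on the basis.

**Theorem 1.** *Let $F$ be any Seifert system for a colored link $L$ in a rational homology sphere $M$, and let $F'$ be a piercing of $F$ with $k$ holes. Then $U$ has rank $k$, $\mathcal AU=0$, and*
$$\nabla_L=(-1)^k\,|H_1(M)|\,\operatorname{sgn}(F')\prod_{i=1}^n z_i^{\,c_i+2k_i-\chi(F_i)}\;\det\nolimits_U(-\mathcal A).\tag{1}$$
*Here $k_i$ is the number of holes in $F_i$, and $c_i$ is the number of clasps of $F'$ involving the color $i$.*

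**Example 1.** If $F$ is a C-complex in $S^3$, take $k=0$. Then
$$\nabla_L=\operatorname{sgn}(F)\prod_i z_i^{\,c_i-\chi(F_i)}\det(-\mathcal A).\tag{2}$$
This is the theorem of [Ci]. Indeed, the matrix used there is $z_1\cdots z_n\,\mathcal A$, it has size $1-\chi(F)$, and $\chi(\bigcup_{j\ne i}F_j)-\chi(F)=c_i-\chi(F_i)$.

**Example 2.** Suppose that $F$ has clasps and ribbons, but no circles or triple points. Pierce each ribbon once. It becomes two clasps of opposite signs, and we mark one of them. If its colors are $i$ and $j$, the corresponding $u_a$ passes from one sheet to the other through the marked clasp with total weight $\pm z_iz_j$. It passes through no other marked clasp.

Let $H\subset H_1(F')$ consist of the classes that pass through each marked clasp algebraically zero times. Taking for $V$ a basis of $H$, we get
$$\nabla_L=|H_1(M)|\,\operatorname{sgn}(F)\prod_i z_i^{\,q_i-\chi(F_i)}\det(-\mathcal A|_H).$$
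Here $q_i=\#\big(F_i\cap(L\setminus L_i)\big)$, and $\operatorname{sgn}(F)$ counts only the original clasps.

**Example 3.** Let $F_2\subset S^3$ be any annulus, and let $F_1$ be a small disc that cuts across it in one ribbon. Then $H$ is generated by a circle in $F_1$ around the ribbon and by the core of $F_2$. In this basis $\mathcal A|_H=\left(\begin{smallmatrix}0&\pm1\\ \pm1&*\end{smallmatrix}\right)$, so $\nabla_L=-z_1$.

## 3. Proof of Theorem 1

We take (2) for C-complexes in $S^3$ from [Ci, DMO]. We first extend it to $M$, by showing that both sides are polynomials in certain linking numbers. We then get rid of the holes one at a time.

A C-complex $F$ collapses to a graph, so its regular neighborhood $N$ is a handlebody. Fix standard disjoint longitudes $a_1,\dots,a_r$ and meridians $m_1,\dots,m_r$ on $\Sigma=\partial N$. Let $x_1,\dots,x_r$ be the corresponding basis of $H_1(F)=H_1(N)$, with $\ell k(m_i,x_j)=\delta_{ij}$. An orientation-preserving embedding of $N$ in $M$ determines the symmetric rational matrix $S=(\ell k(a_i,x_j))$.

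**Lemma 1.** *We have $\mathcal A=\mathcal A_0+S$, where $\mathcal A_0$ depends only on $(N,F)$. Every symmetric integer matrix $S$ comes from an embedding of $N$ in $S^3$.*

*Proof.* The space $N\setminus F$ retracts onto $\Sigma$. In it, $x_i^\epsilon$ is homologous to $a_i$ plus an integer combination of the $m_j$, and this combination depends only on $(N,F)$. The first claim follows because the weights add up to $1$. For the second, twist and link the handles of $N$. ∎

Put $\Omega(S)=\operatorname{sgn}(F)\prod_iz_i^{c_i-\chi(F_i)}\det(-\mathcal A_0-S)$.

**Lemma 2.** *For a C-complex in $M$, we have $\nabla_L=|H_1(M)|\,\Omega(S)$.*

*Proof.* Let $Y$ be $N$ minus a thin open tubular neighborhood of $L$. Let $E=M\setminus\operatorname{int}N$, so that $X=Y\cup_\Sigma E$.

The twisted coefficients are given by intersection numbers with the $F_i$. They are therefore trivial on $E$, and on $Y$ they depend only on $(N,F)$. Fix a triangulation of $Y$ and lifts of its simplices. Lift $E$ to the sheet containing a fixed lift of $\Sigma$. Then $C_*(X,Y;\mathbb K)=C_*(E,\Sigma;\mathbb Q)\otimes\mathbb K$.

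The space $H_*(E,\Sigma;\mathbb Q)=H_*(M,N;\mathbb Q)$ has a basis consisting of $[E]$ in degree 3 and of classes $e_1,\dots,e_r$ in degree 2, where $\partial e_i=x_i$ in $H_1(N;\mathbb Q)$. By the exact sequence of $(M,N)$, the torsion of $(E,\Sigma)$ in this basis is $\pm|H_1(M)|$. A cycle that bounds in $E$ links no $x_j$, so
$$\partial e_i=a_i-\sum_jS_{ij}m_j\quad\text{in }H_1(\Sigma;\mathbb Q).$$

We use the multiplicativity of torsion [Tu, Lemma 3.4.2], with fixed homology bases for $Y$. The torsion of $X$ is the product of the torsions of $Y$, of $(E,\Sigma)$ and of the homology sequence, times two signs. One sign depends only on the numbers of cells, and the other only on the Betti numbers.

Now $\tau$ is the twisted torsion multiplied by the sign of the real torsion. So the first sign, and the sign of the torsion of $(E,\Sigma)$, occur twice and cancel. It remains to examine the two homology sequences.

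Over $\mathbb R$, the sequence consists of $H_0(Y)\cong H_0(X)$ and
$$0\to\mathbb R[E]\to H_2(Y)\to H_2(X)\to0,\qquad 0\to H_2(E,\Sigma)\to H_1(Y)\to H_1(X)\to0.$$
The first of these does not depend on $M$. In the second, $H_1(Y)$ has a basis formed by the $a_i$ and the meridians of $L$, and $\partial e_i\equiv a_i$ modulo those meridians. Hence the real Betti numbers and the torsion of this sequence do not depend on $M$.

Over $\mathbb K$, the space $X$ is acyclic exactly when both maps
$$H_3(X,Y)\to H_2(Y),\qquad H_2(X,Y)\to H_1(Y)$$
are isomorphisms. The first does not depend on $M$. The second has a matrix that is affine in $S$, and it contributes its determinant to the torsion. Consequently
$$-\tau=|H_1(M)|\,P(S),$$
where $P$ is a polynomial over $\mathbb K$ that depends only on $(N,F)$. (We take $P=0$ if the first map is not an isomorphism or the second matrix is not square.)

By Lemma 1 and (2), for each integral $S$ there is a monomial $m$ with $P(S)=m\,\Omega(S)$. After clearing a common denominator, all values of $P$ and $\Omega$ are Laurent polynomials with exponents in a fixed finite set. So finitely many monomials $m$ suffice.

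The product of the corresponding polynomials $P-m\Omega$ vanishes on all symmetric integer matrices. One of them is therefore identically zero. Finally $\overline{\Omega(S)}=(-1)^\mu\Omega(S)$, because $\sum c_i$ is even and $\sum\chi(F_i)\equiv\mu\pmod 2$. ∎

The two lemmas also give the exact range of the formula in terms of matrices.

**Corollary 1.** *The potential functions of links in $S^3$ that bound a C-complex of type $(N,F)$ are exactly the $\Omega(S)$ with $S$ symmetric and integral. Links in integral homology spheres give no further functions.* ∎

Adding to a C-complex a small disc with one positive clasp does not change $\mathcal A$. So Lemma 2 gives the following rule in $M$.

(∗) *Adding a positive meridian of a component of color $j$, with a color other than $j$, multiplies $\nabla_L$ by $z_j$.*

We turn to the holes.

**Lemma 3.** *Let $x$ be a loop, transverse to $\partial B_a$, on a C-complex that contains $F'$. Then $\sum_\epsilon w(\epsilon)\,\ell k(x^\epsilon,u_a)$ is a sum of contributions from the points of $x\cap\partial B_a$. A point on $F'$ contributes $0$, and an interior point of $R_\eta$ contributes $\pm t^{-\eta}$. In particular, $\mathcal AU=0$.*

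*Proof.* We have $\ell k(x^\epsilon,\partial R_\eta)=x^\epsilon\cdot R_\eta$. Consider a crossing point, and let $J$ be the set of colors of the sheets of $F'$ through it. Near this point $x^\epsilon$ crosses a single region $R_\eta$, with a sign independent of $\epsilon$. Here $\eta_j=\epsilon_j$ for $j\in J$, and the other $\eta_j$ are fixed.

If $J$ is empty, the contribution is $\pm t^{-\eta}\sum_\epsilon w(\epsilon)=\pm t^{-\eta}$. If $j\in J$, the contribution has the factor $\sum_{\epsilon_j=\pm1}\epsilon_j\,t_j^{\epsilon_j}t_j^{-\epsilon_j}=0$. ∎

**Lemma 4.** *The matrix $U$ has rank $k$, and (1) holds.*

*Proof.* Away from the balls, add a small meridian disc $F_0$ of a new color $0$, with a positive clasp on some $F_j$. This changes neither $\mathcal A$ nor $U$, and by (∗) it multiplies both sides of (1) by $z_j$. So we may assume that there is a color $0$ without holes. Under this assumption we argue by induction on $k$. The case $k=0$ is Lemma 2.

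Since $H_2(F')=0$, the space $M\setminus F'$ is connected. Follow an arc in it from $L_0$ towards the balls, and stop when it first reaches one of them. Say that it reaches $B_a$ in the region $R_\eta$, and that $D_a$ has color $i$.

The component of $B_a\setminus F$ behind $R_\eta$ is adjacent to $O_a$. Continue the arc in this component up to a small meridian disc of $O_a$, oriented so that it clasps $F'$ positively. Join this disc to $F_0$ by a thin band along the arc, twisted so that the orientations agree. Call the resulting C-complex $F''$.

Filling the holes of $F''$ other than $D_a$ gives a Seifert system, of which $F''$ is a piercing with $k-1$ holes. The boundary of this system is isotopic to $L$ together with a positive meridian $O_a$ of $L_0$. By (∗), its potential function is $z_0\nabla_L$.

We have $H_1(F'')=H_1(F')\oplus\mathbb Zy$, where the loop $y$ runs once along the band. The matrix $\mathcal A''$ of $F''$ restricts to $\mathcal A$ on $H_1(F')$. By Lemma 3, $y$ pairs to $\pm t^{-\eta}$ with $u_a$, and to $0$ with every other $u_b$.

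By induction, the columns $u_b$ with $b\ne a$ form a matrix $U''$ of rank $k-1$. The pairing with $y$ then shows that $U$ has rank $k$.

Complete $U''$ by the columns of $V$ together with $u_a$ and $y$. Among these, $u_a$ pairs non-trivially only with $y$. Expanding along its row and column gives
$$\det\nolimits_{U''}(-\mathcal A'')=-\det\nolimits_U(-\mathcal A).$$

In passing to the new system, $k$, $k_i$ and $\chi(F_i)$ each drop by one, while $c_i$ and $c_0$ each rise by one. The sign of the C-complex and $\chi(F_0)$ are unchanged. So the right-hand side of (1) is also multiplied by $z_0$, and the induction hypothesis gives (1). ∎

This proves Theorem 1.

## 4. The range for two components

Let $n=\mu=2$. By Corollary 1, the range is the same in $S^3$ as in all integral homology spheres. Taking mirror images changes the signs of $\ell$ and $\nabla_L$, and the case $\ell=0$ is settled by the Torres conditions. So we assume $\ell\ge1$.

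Put $x=t_1^2$, $y=t_2^2$ and $\Lambda=\mathbb Z[x^{\pm1},y^{\pm1}]$, and set
$$[j]=\frac{(t_1t_2)^j-(t_1t_2)^{-j}}{t_1t_2-(t_1t_2)^{-1}},\qquad \nu=[\ell],\qquad\kappa=z_1z_2\,[\ell-1].$$
Both $\nu$ and $\kappa$ lie in $(t_1t_2)^{\ell-1}\Lambda$. When we speak of ideals or divisibility, we multiply elements of this module by $(t_1t_2)^{\ell-1}$ to bring them into $\Lambda$.

A *decomposition* of a Laurent polynomial $f$ is an expression
$$f=\nu A+\kappa B,\qquad A=\bar A\in\Lambda,\quad B=\bar B\in\Lambda,\quad A(1,1)=1.$$

A *linking form of order $A$* is a $\Lambda$-module $T$ with a nonsingular Hermitian pairing $\lambda\colon T\times T\to\operatorname{Frac}(\Lambda)/\Lambda$, such that $T$ has a square presentation matrix of determinant $A$ up to a unit. A Hermitian matrix $H$ *presents* the form $u^*H^{-1}v$ on $\operatorname{coker}H$.

**Theorem 2.** *The following are equivalent.*

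(a) *$f$ is the potential function of a two-component link with linking number $\ell$.*

(b) *$f$ has a decomposition in which $B/A=\lambda(\beta,\beta)$ modulo $\Lambda$, for an element $\beta$ of some linking form of order $A$.*

*If $f$ is square-free, they are also equivalent to:*

(c) *$f$ has a decomposition with $A,B$ coprime, for which some ideal $\mathfrak a\subset\Lambda$ satisfies $(A,B):\mathfrak a=\bar{\mathfrak a}$.*

*If $\Lambda/(f)$ is normal, they are also equivalent to:*

(d) *$f$ has a decomposition with $A,B$ coprime, for which $\Lambda_{\mathfrak p}/(A,B)$ has even length at every prime $\mathfrak p=\bar{\mathfrak p}$ of height two.*

Condition (c) is a Hermitian analogue of self-linkage of ideals. The relation of self-linkage to symmetric matrices is due to Rao [Ra]; see also Kleiman and Ulrich [KU].

We use the following form of Bailey's theorem ([Ba]; see also [H1, H2]). *Up to units, the Alexander polynomials of two-component links in $S^3$ with linking number $\ell$ are exactly the determinants*
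$$\det\begin{pmatrix}\nu&-\kappa\beta^*\\ \beta&H\end{pmatrix}=\nu\det H+\kappa\,\beta^*\operatorname{adj}(H)\,\beta,\tag{3}$$
*where $\beta$ is a column over $\Lambda$, and $H$ is a Hermitian matrix over $\Lambda$ with $H(1,1)=\operatorname{diag}(\pm1)$.*

The potential function is the symmetric representative with value $\ell$ at $(1,1)$. We also use that finitely generated projective $\Lambda$-modules are free [Sw].

**Lemma 5.** *Every linking form of order $A$, with $A(1,1)=1$, is presented by a Hermitian matrix.*

*Proof.* Let $P$ be an $r\times r$ presentation matrix of $T$. Write $\lambda(u,v)=u^*Yv$, where $Y$ has entries in $A^{-1}\Lambda$. We may take $Y$ Hermitian, because every anti-symmetric element of $\Lambda$ has the form $a-\bar a$. Subtracting an integer matrix, we arrange that $Y(1,1)=0$.

Nonsingularity of $\lambda$ is equivalent to surjectivity of the matrix $(P^*\ \ P^*Y)$. Hence
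$$\mathcal L=\{(u,Yu):u\in P\Lambda^r\}$$
is a direct summand of $\Lambda^r\oplus\Lambda^r$. On it, $u^*Yu$ is symmetric and vanishes at $(1,1)$, so it has the form $a+\bar a$. Thus $\mathcal L$ is a Lagrangian of the hyperbolic $(-1)$-quadratic form. It defines a class in Wall's group $L_3(\Lambda)$, which is additive and natural.

We use two facts about this group; the relevant Whitehead groups vanish.

- Suppose that the class is zero. Then, after stabilization, $\mathcal L$ is obtained from $\Lambda^r\oplus0$ by moves of three kinds [Wa, Chapters 5 and 6]:
$$(u,\xi)\mapsto(gu,(g^*)^{-1}\xi),\qquad(u,\xi)\mapsto(u,\xi+Su),\qquad(u_1,\xi_1)\mapsto(\xi_1,-u_1).$$
Here $g$ is invertible and $S$ is Hermitian.
- By Shaneson's splitting [Sh], $L_3(\mathbb Z[x^{\pm1}])=\mathbb Z/2$, and the substitutions $y=1$ and $x=1$ give an isomorphism $L_3(\Lambda)\cong\mathbb Z/2\oplus\mathbb Z/2$.

*First suppose that the class is zero.* We borrow the idea of generating functions from symplectic geometry. Call a submodule *generated* if it equals
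$$\{(u,\,Gu+C^*v):Cu+Hv=0\}$$
for a Hermitian matrix $\left(\begin{smallmatrix}G&C^*\\ C&H\end{smallmatrix}\right)$ with $(C\ \ H)$ surjective.

The submodule $\Lambda^r\oplus0$ is generated, and the first two moves clearly preserve this property. For the third move, make $u_1$ one of the auxiliary variables $v$, introduce a new variable $u_1'$, and add $-\bar u_1'u_1-\bar u_1u_1'$ to the Hermitian form. The new constraint is $u_1'=\xi_1$, the new output is $-u_1$, and surjectivity is preserved. So $\mathcal L$, stabilized, is generated.

If $Hv=0$, then $(0,C^*v)\in\mathcal L$. As $\mathcal L$ is a graph, $C^*v=0$, and surjectivity gives $v=0$. So $\det H\ne0$ and $Y=G-C^*H^{-1}C$. The map $C$ induces an isomorphism $T\cong\operatorname{coker}H$, and $-H$ presents $\lambda$.

*Now take the general case.* Setting $y=1$, respectively $x=1$, in $P$ and $Y$ gives two one-variable linking forms. These are Blanchfield forms of knots [L2, Tr], and so they are presented by Hermitian matrices [BF]. Let $W$ be their sum, extended to $\Lambda$.

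By the second fact above, the class of $T\oplus W$ is zero. Hence $T\oplus W\oplus(-W)$ is presented by a Hermitian matrix. In other words, it equals $\Gamma^\#/\Gamma$, where $\Gamma$ is a free Hermitian lattice and $\Gamma^\#$ is its dual.

Let $\Gamma_1\subset\Gamma^\#$ be the preimage of the diagonal of $W\oplus(-W)$. The form is $\Lambda$-valued on $\Gamma_1$, and $\Gamma_1^\#/\Gamma_1\cong T$. The module $\Gamma^\#/\Gamma_1\cong T\oplus W$ has projective dimension at most one. So $\Gamma_1$ is projective, hence free, and its Gram matrix presents $T$. ∎

**Lemma 6.** *If $A$ and $B$ are coprime, the conditions imposed on them in* (b) *and in* (c) *are equivalent.*

*Proof.* Put $R=\Lambda/(A)$ and identify it with $A^{-1}\Lambda/\Lambda$. The element $B$ is not a zero divisor in $R$. For an ideal $I\ni B$ of $R$, we have $\operatorname{Hom}_R(I,R)=B^{-1}(BR:I)$. Hence
$$\lambda(u,v)=\bar uv/B\tag{4}$$
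is a nonsingular $R$-valued Hermitian pairing on $I$ exactly when $BR:I=\bar I$. This equality is the condition in (c).

Suppose that it holds. Then $I$ is a dual module over the Cohen–Macaulay ring $R$, so it has depth two at every maximal ideal of $R$. It therefore has projective dimension at most one over $\Lambda$, and so a square presentation matrix. Its order is $A$, because $R/I$ is supported in codimension at least two in $\Lambda$. Since $\lambda(B,B)=B$, condition (b) holds.

Conversely, let $(T,\lambda,\beta)$ be as in (b). As $\lambda(\beta,\beta)=B$ is not a zero divisor, $\Lambda\beta\cong R$ already has order $A$. So every element of $T$ is carried into $\Lambda\beta$ by some element of $\Lambda$ coprime to $A$. Such elements act injectively on $R$, and also on $T$, which has projective dimension at most one.

It follows that $v\mapsto\lambda(\beta,v)$ embeds $T$ as an ideal $I\ni B$ of $R$. It also follows that (4) holds on $I$, since it holds on $\Lambda\beta$. ∎

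**Lemma 7.** *If the determinant $f$ in (3) is square-free, then $H$ and $\beta$ can be chosen so that $\det H$ and $\beta^*\operatorname{adj}(H)\beta$ are coprime.*

*Proof.* Let $H$ have size $s$, and let $\gamma\in(t_1t_2)^{\ell-1}\Lambda^s$. Multiply the matrix in (3) by $\left(\begin{smallmatrix}1&0\\ \gamma&I\end{smallmatrix}\right)$ on the left and by $\left(\begin{smallmatrix}1&-\kappa\gamma^*\\0&I\end{smallmatrix}\right)$ on the right. The result has the same shape, with
$$\beta'=\beta+\nu\gamma,\qquad H'=H-\kappa(\gamma\beta^*+\beta\gamma^*)-\nu\kappa\,\gamma\gamma^*.$$

Modulo a prime factor $g$ of $f$, the original matrix has corank one. Let the row $(\rho_0,\rho)$ span its left kernel. Then $(\beta'\ \ H')$ has rank $s$ modulo $g$ unless $\rho_0=\rho\gamma$.

The solutions $\gamma$ of this equation form either the empty set or a coset of a subgroup of infinite index. Finitely many such cosets cannot cover a group. So we can choose $\gamma$ such that the rank is $s$ for every $g$.

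A common prime factor $g$ of $\det H'$ and $\beta'^*\operatorname{adj}(H')\beta'$ would divide $f$. Modulo $g$, the matrix $\operatorname{adj}(H')$ would have rank one, and $\operatorname{adj}(H')\beta'\ne0$. The same statement for $\bar g$ gives $\beta'^*\operatorname{adj}(H')\ne0$ modulo $g$. For a matrix of rank one, these two facts imply $\beta'^*\operatorname{adj}(H')\beta'\neq0$, a contradiction. ∎

*Proof of Theorem 2.* Formula (3) gives (a) ⇒ (b), with $A=\pm\det H$ and $B=A\,\beta^*H^{-1}\beta$.

Assume (b). By Lemma 5, we may write $B/A\equiv\beta^*H^{-1}\beta$ modulo $\Lambda$, with $\det H=\pm A$. The difference is a symmetric element of $\Lambda$. It is therefore a sum of terms $\pm h\bar h$, where $h=1$ or $h=1-x^iy^j$. For each term, add a diagonal entry $\pm1$ to $H$ and an entry $h$ to $\beta$. This makes the congruence an equality.

Next add a block $\operatorname{diag}(1,-1)$ to $H$, and two zeros to $\beta$. Then $H(1,1)$ is odd, indefinite and unimodular, so an integral change of basis makes it diagonal. Now (3) equals $\pm f$, which proves (a).

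Lemma 6 gives (c) ⇒ (b) for every $f$. Lemmas 6 and 7 give (a) ⇒ (c) when $f$ is square-free.

It remains to compare (c) and (d). The ideal $(A,B)$ is unmixed, so (c) is a condition on the Artinian Gorenstein rings $Z_{\mathfrak p}=\Lambda_{\mathfrak p}/(A,B)$ at its minimal primes. At a pair $\mathfrak p\neq\bar{\mathfrak p}$ it can always be met: take $\mathfrak a$ to be zero at one prime and the whole ring at the other. Thus the condition in (c) says:

(∗∗) *for each $\mathfrak p=\bar{\mathfrak p}$, the ring $Z_{\mathfrak p}$ has an ideal $\mathfrak a$ with $\operatorname{Ann}\mathfrak a=\bar{\mathfrak a}$.*

The lengths of $\mathfrak a$ and $\operatorname{Ann}\mathfrak a$ add up to that of $Z_{\mathfrak p}$. So (c) always implies (d).

If $\Lambda/(f)$ is normal, then $f\notin\mathfrak p^2\Lambda_{\mathfrak p}$, so one of $A,B$ is not in $\mathfrak p^2\Lambda_{\mathfrak p}$ either. Then $Z_{\mathfrak p}$ is a quotient of a discrete valuation ring. If its length is $2e$, the ideal $\mathfrak p^eZ_{\mathfrak p}$ satisfies (∗∗). ∎

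## 5. Applications

Let $\ell=2$, so that $\nu=t_1t_2+t_1^{-1}t_2^{-1}$ and $\kappa=z_1z_2$. For irreducible polynomials of degree one in $y$, the search over all decompositions can be eliminated.

**Proposition 1.** *Let $A,B\in\mathbb Z[x^{\pm1}]$ be symmetric and coprime, with $A(1)=1$. Then $f=\nu A+\kappa B$ is the potential function of a two-component link if and only if the finite ring $\mathbb Z[x^{\pm1}]/(A,B)$ has even length at each maximal ideal $\mathfrak m=\bar{\mathfrak m}$.*

*Proof.* If $B=0$, then $A=1$ and both statements hold. So assume $B\ne0$.

*Necessity.* Write $f=t_2P+t_2^{-1}\bar P$ with $P=t_1A+z_1B$. Then
$$P+\bar P=(t_1+t_1^{-1})A,\qquad t_1^{-1}P-t_1\bar P=z_1(t_1+t_1^{-1})B.$$
At $t_1=\sqrt{-1}$, the polynomial $P$ takes the value $\sqrt{-1}\,(A+2B)(-1)$. This is non-zero, because $A(-1)$ is odd. It follows that $P$ and $\bar P$ are coprime. So $f$ is irreducible, and $\Lambda/(f)$ has fraction field $\mathbb Q(x)$, in which $y=-\bar P/P$.

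Suppose that $f$ is a potential function. Its linking number is $f(1,1)=2$. By Theorem 2, there is a decomposition $f=\nu A'+\kappa B'$ satisfying (c), and hence the parity condition of (d). In $\mathbb Q(x)^\times$, put
$$h=A'/A=B'/B.$$

For a prime $\mathfrak p\ni f$ of height two, the function $g\mapsto\operatorname{length}\Lambda_{\mathfrak p}/(f,g)$ extends to a homomorphism $\operatorname{ord}_{\mathfrak p}\colon\mathbb Q(x)^\times\to\mathbb Z$. We claim that
$$\operatorname{ord}_{\mathfrak p}h=\operatorname{length}\Lambda_{\mathfrak p}/(A',B')-\operatorname{length}\Lambda_{\mathfrak p}/(A,B).\tag{5}$$
There are three cases.

- If $\kappa\notin\mathfrak p$, then locally $(f,A)=(A,B)$ and $(f,A')=(A',B')$. Use $h=A'/A$.
- If $\nu\notin\mathfrak p$, use $h=B'/B$ in the same way.
- Otherwise $\mathfrak p$ is $(x-1,y+1)$ or $(x+1,y-1)$. The values of $A$ and $A'$ at these points are odd, so all three terms vanish.

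Let $q\in\mathbb Q[x^{\pm1}]$ be irreducible, with $\bar q$ associated to $q$. It divides neither $P$ nor $\bar P$, since it would then divide both. So $\mathbb Q[x^{\pm1}]_{(q)}$ is the local ring of $\Lambda/(f)$ at a prime $\mathfrak p=\bar{\mathfrak p}$. The last term of (5) vanishes there, and so $h$ has even order at $q$. As $h=\bar h$, this gives $h=e\,\gamma\bar\gamma$ with $e\in\mathbb Q^\times$ and $\gamma\in\mathbb Q(x)$.

Setting $t_1=1$ in the two decompositions gives $A'(1,y)=A(1)=1$. Hence $h(1)=1$ and $e=\gamma(1)^{-2}$. So we may take $e=1$.

Now let $\mathfrak m=\bar{\mathfrak m}$ contain $A$ and $B$, and put $\mathfrak p=\mathfrak m\Lambda$. Then $\operatorname{ord}_{\mathfrak p}h=2\operatorname{ord}_{\mathfrak p}\gamma$ is even. By (5), so is the length of $\Lambda_{\mathfrak p}/(A,B)$, which equals that of $\mathbb Z[x^{\pm1}]_{\mathfrak m}/(A,B)$.

*Sufficiency.* By flatness, it is enough to prove (∗∗) for each ring $Z=\mathbb Z[x^{\pm1}]_{\mathfrak m}/(A,B)$ with $\mathfrak m=\bar{\mathfrak m}$. Choose an ideal $\mathfrak a\subset Z$ that is maximal subject to $\mathfrak a\bar{\mathfrak a}=0$. Put $\mathfrak b=\operatorname{Ann}\bar{\mathfrak a}\supset\mathfrak a$.

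Suppose that $\mathfrak b\ne\mathfrak a$. Then $\mathfrak b/\mathfrak a$ has even length, so length at least two. We will find $u\in\mathfrak b\setminus\mathfrak a$ with $u\bar u=0$, contradicting maximality.

If $\mathfrak m\mathfrak b\not\subset\mathfrak a$, let $j\ge1$ be largest with $\mathfrak m^j\mathfrak b\not\subset\mathfrak a$. Any $u\in\mathfrak m^j\mathfrak b\setminus\mathfrak a$ satisfies $u\bar u\in\mathfrak m^{2j}\mathfrak b\bar{\mathfrak b}\subset\mathfrak a\bar{\mathfrak b}=0$.

Otherwise $\mathfrak b/\mathfrak a$ is a vector space over the finite field $Z/\mathfrak m$. On it, $\bar uv$ is a Hermitian form with values in the one-dimensional socle of $Z$. If the involution of the field is non-trivial, such a form is isotropic in dimension at least two.

If that involution is trivial, then $x\equiv\pm1$ modulo $\mathfrak m$. Since $A(1)=1$, we have $x\equiv-1$ and the characteristic is odd. So $Z$ is free over its fixed ring, with basis $1$ and $\delta=x-x^{-1}\in\mathfrak m$. No non-zero fixed element is killed by $\delta$, so none lies in the socle. Hence $u\bar u=0$ for all $u\in\mathfrak b$. ∎

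**Corollary 2.** *For an integer $m\ne0$, the polynomial $\nu\,(x-1+x^{-1})+m\kappa$ is the potential function of a two-component link if and only if $|m|=a^2+ab+b^2$ for some integers $a,b$.*

*Proof.* Here the finite ring is $\mathbb Z[e^{i\pi/3}]/(m)$. The self-conjugate primes of $\mathbb Z[e^{i\pi/3}]$ are the prime above $3$ and the rational primes $p\equiv2\pmod3$. The corresponding lengths are $2v_3(m)$ and $v_p(m)$. These are all even exactly when $|m|$ has the stated form. ∎

**Corollary 3.** *The Torres conditions characterize the Alexander polynomials of two-component links with linking number $\ell$ if and only if $|\ell|\le1$.*

*Proof.* The cases $|\ell|\le1$ are in [L1, Ba], and the cases $|\ell|\ge3$ are in [H1, Pl]. For $\ell=\pm2$, take $m=2$ in Corollary 2 and multiply by $t_1t_2x$. This gives
$$\Delta=1+x-x^2-xy+x^2y+x^3y.$$
The polynomial $\Delta$ is symmetric, with $\Delta(x,1)=(1+x)(1-x+x^2)$ and $\Delta(1,y)=1+y$. So it satisfies the Torres conditions.

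A link with Alexander polynomial $\Delta$ would have linking number $\pm2$. It or its mirror image would then have the potential function of Corollary 2 with $m=2$. This is impossible, since $2$ is not of the form $a^2+ab+b^2$. ∎
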